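\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\newtheorem{Problem}{Problem}

\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\FP}{FP}

\begin{document}
\title{Locally indicable groups are strongly $L^2$-subgroup rigid}
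\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaikin-Zapirain proved that every finitely generated subgroup of a free group has an $L^2$-closure. We show that in a virtually locally indicable group every subgroup has an $L^2$-closure which is $L^2$-independent and strongly inert, and which is finitely generated whenever the ambient group is. No assumption on the cohomological dimension is needed. As a consequence, $L^2$-compressed subgroups of these groups are $L^2$-independent. This solves a problem of Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta for all virtually locally indicable groups.
\end{abstract}

\maketitle

\section{Introduction}
A finitely generated subgroup of a free group is compressed if none of its overgroups has smaller rank. Jaikin-Zapirain \cite{Ja24} showed that compressed subgroups are $L^2$-independent, and hence inert by \cite{AJ22}, answering a question of Dicks and Ventura \cite{DV96}. His main theorem is the existence of $L^2$-closures in free groups. Its applications rest on two further facts: the closure is finitely generated, and it is $L^2$-independent. Both are derived from special properties of the group algebra of a free group. In this paper we prove the whole statement for every virtually locally indicable group.

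All groups will be countable. Let $\U(G)$ be the ring of affiliated operators of a group $G$. For a left $\Q[G]$-module $M$, let $\tor_{\Q[G]}(M)$ be the intersection of the kernels of all $\Q[G]$-homomorphisms $M\to\U(G)$. We write $I_G$ for the augmentation ideal and ${}^GI_H$ for the left ideal generated by $I_H$. Following \cite{Ja24}, a subgroup $\widetilde H\ge H$ is the {\bf $L^2$-closure} of $H$ in $G$ if
\[
\tor_{\Q[G]}(I_G/{}^GI_H)={}^GI_{\widetilde H}/{}^GI_H ,
\]
and $G$ is {\bf $L^2$-subgroup rigid} if all its finitely generated subgroups have $L^2$-closures. The subgroup $H$ is {\bf $L^2$-closed} if $\widetilde H=H$. It is {\bf $L^2$-independent} if the map
\[
\U(G)\otimes_{\Q[H]}I_H\to\U(G)\otimes_{\Q[G]}I_G
\]
is injective or, equivalently, if $\HH_1(H;\U(G))\to \HH_1(G;\U(G))$ is injective.

Let us call $G$ {\bf strongly $L^2$-subgroup rigid} if every subgroup of $G$ has an $L^2$-closure, and this closure is $L^2$-independent and has finitely generated intersection with each finitely generated subgroup of $G$.

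\begin{teo}\label{main}
Virtually locally indicable groups are strongly $L^2$-subgroup rigid. More precisely, let $G$ be such a group and $H$ any subgroup. Then the $L^2$-closure $\widetilde H$ exists and the following holds.
\begin{enumerate}
\item The map $\HH_n(\widetilde H;\U(G))\to\HH_n(G;\U(G))$ is injective for all $n\ge1$. For $n\ge 2$ the same is true with coefficients in any $\Q[G]$-module.
\item If $U\le G$ is finitely generated, or of type $\FP_n(\Q)$, then so is $U\cap\widetilde H$.
\item For every $U\le G$ and every $n\ge 1$,
\[
\sum_{x\in U\backslash G/\widetilde H} b_n^{(2)}(U\cap x\widetilde Hx^{-1})\le b_n^{(2)}(U).
\]
\end{enumerate}
\end{teo}

The existence of closures in locally indicable groups was conjectured in \cite[Conjecture 4]{Ja24}. It is the easier part of the theorem, and our main concern is with (1)--(3). For a free group and $n=1$, part (3) says that $\widetilde H$ is strongly inert.

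The closest earlier results concern much smaller classes of groups. Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta proved that finitely generated torsion-free virtually free-by-cyclic groups are $L^2$-subgroup rigid \cite[Theorem 7.7]{JKS26}. Surface groups and limit groups, with arbitrary coefficient fields, are treated in \cite{SR26}. Theorem \ref{main} covers these groups, and also all one-relator groups and all virtually special groups. It applies equally to groups which are not finitely presented or have infinite cohomological dimension.

A subgroup $H$ of a finitely generated group $G$ is {\bf $L^2$-compressed} if $b_1^{(2)}(H)\le b_1^{(2)}(L)$ for all finitely generated $L$ with $H\le L\le G$. Problem 2 of \cite{JKS26} asks whether this implies $L^2$-independence. The answer is positive for free groups \cite{Ja24}, torsion-free virtually free-by-cyclic groups \cite[Theorem 1.4]{JKS26} and limit groups \cite{SR26}.

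\begin{cor}\label{compressed}
Let $G$ be a finitely generated virtually locally indicable group. A subgroup of $G$ is $L^2$-compressed if and only if it is $L^2$-independent.
\end{cor}

The closure also has a description in terms of subgroups only. Put
\[
\rk(L)=b_1^{(2)}(L)-b_0^{(2)}(L)+1 .
\]
If $L$ is free, this is its usual rank.

\begin{cor}\label{strict}
Let $G$ be a finitely generated virtually locally indicable group and $H\le G$. Among the overgroups of $H$ on which $\rk$ is minimal there is a largest one. It is finitely generated and equal to $\widetilde H$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\rk(H)<\rk(L)$ for every finitely generated $L\le G$ properly containing $H$;
\item $\rk(H\cap L)<\rk(L)$ for every finitely generated $L\le G$ not contained in $H$;
\item $H$ is $L^2$-closed.
\end{enumerate}
\end{cor}

Behind these results there is a structure theorem. For a subgroup-closed family $\cF$ of subgroups of $G$, let $\cT(\cF)$ be the smallest family of subgroups which contains $\cF$ and contains every subgroup that acts on a tree, without inversions, with all vertex stabilizers in $\cT(\cF)$. Its members are built from $\cF$ by a possibly transfinite hierarchy of graphs of groups.

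\begin{teo}\label{structure}
Let $G$ be locally indicable and $H\le G$. Consider the subgroups of $G$ which are maximal among the non-trivial subgroups with $b_1^{(2)}=0$ and are not conjugate into $\widetilde H$. Let $\mathcal P$ consist of $\widetilde H$ and of representatives of their conjugacy classes.
\begin{enumerate}
\item $G\in\cT(\cF)$, where $\cF$ is the family of subgroups conjugate into members of $\mathcal P$.
\item The pair $(G,\mathcal P)$ has rational cohomological dimension at most $2$. That is, the kernel of $\bigoplus_{L\in\mathcal P}\Q[G/L]\to\Q$ has projective dimension at most $1$.
\end{enumerate}
\end{teo}

The paper is organized as follows. Section \ref{prelim} contains the preliminaries on the Hughes-free division ring $\D$. In Subsection \ref{sect:square} we prove that $\D\otimes\D$ is a projective module, and in Subsection \ref{sect:hierarchy} we associate a hierarchy to every cocycle with values in $\D$. The closure is constructed in Subsection \ref{sect:closure}. In Subsection \ref{sect:pd} we show that the relevant projective dimension is at most $1$ as soon as it is finite, so that it cannot grow along the hierarchy. These steps work over any countable field for which $\D$ exists. We then deduce the statements above, and finish with some comments and an open problem.

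\section{Preliminaries}\label{prelim}

\subsection{General results}
Throughout, $K$ is a countable field. Tensor products of modules without a subscript are taken over $K$ and carry the diagonal action. We write $\pd_U$ for projective dimension over $K[U]$. If $N$ is a projective $K[U]$-module, then so is $N\otimes M$ for every $M$. Hence $\pd_U(N\otimes M)\le\pd_U N$ for all $N$ and $M$.

For a non-empty $G$-set $X$, let $\Delta_X$ be the kernel of the augmentation $K[X]\to K$. Thus $\Delta_{G/H}\cong I_G/{}^GI_H$. We have ${}^GI_H\le {}^GI_L$ if and only if $H\le L$ \cite[Lemma 2.1]{Ja24}. In particular, $H$ is finitely generated if the left ideal ${}^GI_H$ is.

We will use the theorem of Raynaud and Gruson that countably generated flat Mittag-Leffler modules are projective, in the following form.

\begin{pro}[{\cite[Part II, 2.1 and 2.2]{RG71}}]\label{RG}
Let $T$ be a countably generated flat right module over a ring $R$. If $T\otimes_R\prod M_i\to\prod (T\otimes_RM_i)$ is injective for every family of left modules $M_i$, then $T$ is projective.
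\end{pro}

\subsection{Hughes-free division rings}
Let $G$ be locally indicable and let $\D$ be a division ring which contains $K[G]$ and is generated by it. For $L\le G$, let $\D_L$ be the division subring generated by $K[L]$. The ring $\D$ is {\bf Hughes-free} if, whenever $L=N\rtimes\langle t\rangle$ is a finitely generated subgroup with $t\neq1$, the powers of $t$ are linearly independent over $\D_N$. Such a ring is unique if it exists \cite{Hu70}, and it exists in characteristic $0$ \cite{JLA20}. For $K=\Q$ it is the division closure of $\Q[G]$ in $\U(G)$, and $b_n^{(2)}(L)=\dim_\D\HH_n(L;\D)$ for every $L\le G$.

\emph{From now until the end of Subsection \ref{sect:pd}, $G$ is locally indicable and $K[G]$ has a Hughes-free division ring $\D$.}

Fix a Conradian left order on $G$ (see \cite[Section 2]{Gr20}). Recall that a non-trivial finitely generated group with a Conradian order has a non-zero non-decreasing homomorphism to $\R$. Let $K((G))$ be the left $K[G]$-module of formal sums $\sum k_\gamma\gamma$ with well-ordered support. We need the following properties.
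\begin{enumerate}
\item[(P1)] Every $K[L]$-linear map between $\D_L$-modules is $\D_L$-linear. In particular, an action of $K[L]$ extends to $\D_L$ in at most one way. This holds because $K[L]$ generates $\D_L$.
\item[(P2)] The map $g\mapsto g^{-1}$ extends to an anti-automorphism of $\D$. This follows from uniqueness.
\item[(P3)] For every $L\le G$, the sums $\sum_{gL\in G/L}g\D_L$ and $\sum_{Lg\in L\backslash G}\D_Lg$ are direct \cite[Section 8]{Gr20}.
\item[(P4)] The action of $K[G]$ on $K((G))$ extends to $\D$ \cite[Section 8]{Gr20}. This is true for fields of any cardinality.
\end{enumerate}

For a $K[G]$-module $M$, let $M((G))$ be the space of formal sums $\sum m_\gamma\gamma$ with $m_\gamma\in M$ and well-ordered support. The group acts by $g\sum m_\gamma\gamma=\sum (gm_\gamma)(g\gamma)$.

\begin{lem}\label{series}
The action of $K[G]$ on $M((G))$ extends to $\D$. For $L\le G$ and $r\in G$, the series supported on $Lr$ form a $\D_L$-submodule.
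\end{lem}
\begin{proof}
The substitution $m_\gamma\mapsto\gamma^{-1}m_\gamma$ reduces the first assertion to the case of trivial action on $M$. Embed $M$, as a vector space, in a purely transcendental extension $K'=K(t_i: i\in I)$. The Ore division ring $\D(t_i:i\in I)$, with the $t_i$ central, is Hughes-free for $K'[G]$, as one sees by clearing denominators and comparing coefficients. By (P4), it acts on $K'((G))$. Now $M((G))$ is the image of a $K[G]$-linear idempotent of $K'((G))$, and so it is a $\D$-submodule by (P1). The second assertion follows in the same way, since restriction to $Lr$ is a $K[L]$-linear idempotent.
\end{proof}

\subsection{The complexity of rational expressions}\label{sect:complexity}
Let $L\le G$ be finitely generated and let $\phi:L\to\R$ be a homomorphism with kernel $N$. For $\lambda=\phi(g)$ put $\cS_\lambda=\D_Ng$. By (P3), $\cS=\bigoplus_\lambda\cS_\lambda$ is a crossed product of $\D_N$ and a finitely generated free abelian group. It is an Ore domain with division ring of fractions $\D_L$. Therefore $\D_L$ embeds in the Malcev--Neumann division ring $\widehat\cS$ of sums $\sum a_\lambda$ with $a_\lambda\in\cS_\lambda$ and well-ordered support.

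The terms $a_\lambda$ of $a\in\D_L$ are its {\bf components}. The components of $ar$, where $r\in G$, are the elements $a_\lambda r$. Up to a shift of the indices they depend only on $ar$. They are compatible with conjugation and with restriction of $\phi$ to subgroups.

Induction on complexity goes back to Hughes \cite{Hu70}; see also \cite{DHS04,Gr20}. We give a short version adapted to our needs. In what follows $\oplus$ and $\odot$ are the natural sum and product of ordinals.

An {\bf expression} is built from the symbols $kg$ $(k\in K,\ g\in G)$ by sums, products, and inverses of expressions with non-zero value in $\D$. Every element of $\D$ is the value of an expression. Define the {\bf complexity} by
\[
|kg|=1,\qquad |\beta+\gamma|=|\beta|\oplus|\gamma|,\qquad |\beta\gamma|=|\beta|\odot|\gamma|,\qquad |\beta^{-1}|=\omega^{\omega^{|\beta|}} .
\]
Multiplication by an element of $G$ does not change it.

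We also attach to an expression $\alpha$ a coset $\sigma(\alpha)$ of a finitely generated subgroup. Put $\sigma(kg)=\{g\}$ and $\sigma(\beta^{-1})=\sigma(\beta)^{-1}$. Let $\sigma(\beta+\gamma)$ and $\sigma(\beta\gamma)$ be the smallest cosets containing $\sigma(\beta)\cup\sigma(\gamma)$ and $\sigma(\beta)\sigma(\gamma)$, respectively. Write $\sigma(\alpha)=S(\alpha)r$ with $S(\alpha)\le G$. Then the value of $\alpha$ lies in $\D_{S(\alpha)}r$.

\begin{lem}\label{complexity}
Let $\alpha$ be an expression with value $a$, let $L\ge S(\alpha)$ be finitely generated and let $\phi:L\to\R$ be a homomorphism. The non-zero components of $a$ have expressions $\alpha_\lambda$ such that
\begin{enumerate}
\item $|\alpha_{\lambda_1}|\oplus\dots\oplus|\alpha_{\lambda_k}|\le|\alpha|$ for all distinct $\lambda_1,\dots,\lambda_k$;
\item if $\phi(S(\alpha))\ne0$, then $|\alpha_\lambda|<|\alpha|$ for all $\lambda$.
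\end{enumerate}
If $\phi(S(\alpha))=0$, then $a$ has at most one non-zero component.
\end{lem}
\begin{proof}
The case $\phi(S(\alpha))=0$ is clear. Assume that $\phi(S(\alpha))\neq0$, and use induction on the construction of $\alpha$.

Let $\alpha=\beta+\gamma$. Take $\alpha_\lambda=\beta_\lambda+\gamma_\lambda$, omitting absent terms. Then (1) holds, and so does (2) unless $\phi$ vanishes on both $S(\beta)$ and $S(\gamma)$. In that case $\sigma(\beta)$ and $\sigma(\gamma)$ lie in different cosets of $\ker\phi$. Hence each $\alpha_\lambda$ is $\beta$ or $\gamma$, and (2) holds again.

Let $\alpha=\beta\gamma$ and $r\in\sigma(\beta)$. Then $S(\alpha)=\langle S(\beta),rS(\gamma)r^{-1}\rangle$. Expand $\beta$ with respect to $\phi$, and $\gamma$ with respect to $g\mapsto\phi(rgr^{-1})$. Take for $\alpha_\lambda$ the finite sum $\sum_{\mu+\nu=\lambda}\beta_\mu\gamma_\nu$. Part (1) follows by distributivity. Part (2) applies to one of the two factors, say $\beta$. Taking the maximum over the finitely many $\mu$ which occur, we get
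\[
|\alpha_\lambda|\le(\max_\mu|\beta_\mu|)\odot|\gamma|<|\alpha| .
\]

Let $\alpha=\beta^{-1}$. Part (2) applies to $\beta$ and a conjugate of $\phi$. Let $\beta_\mu$ express the lowest component. By the geometric series, each component of $a$ is a finite sum of products of $-1$, $\beta_\mu^{-1}$ and the $\beta_\nu$. These have complexity less than $\omega^{\omega^{|\beta|}}$, and the ordinals below $\omega^{\omega^{|\beta|}}$ are closed under $\oplus$ and $\odot$. This gives (1) and (2).
\end{proof}

The {\bf weight} of a finite list of ordinals $\kappa_i$ is $\bigoplus_i\omega^{\kappa_i}$. It decreases when an entry is deleted, or is replaced by finitely many smaller ones.

\subsection{Hierarchies}
\begin{lem}\label{hier}
Let $\cF,\cF_1,\cF_2$ be subgroup-closed families of subgroups of $G$.
\begin{enumerate}
\item $\cT(\cF)$ is subgroup-closed.
\item $U\in\cT(\cF)$ if all finitely generated subgroups of $U$ are in $\cT(\cF)$, or if the kernel of a homomorphism $U\to\Z$ is in $\cT(\cF)$.
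\item $\cT(\cF_1)\cap\cT(\cF_2)=\cT(\cF_1\cap\cF_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), restrict the actions. For (2), a countable ascending union acts on a tree whose vertex stabilizers are the conjugates of its terms, and a homomorphism to $\Z$ gives an action on a line. For (3), induction over $\cT(\cF_2)$ shows that $\cF_1\cap\cT(\cF_2)\subseteq\cT(\cF_1\cap\cF_2)$. Induction over $\cT(\cF_1)$, using (1), then gives the non-trivial inclusion.
\end{proof}

\section{Proof of the results}

\subsection{The tensor square of $\D$}\label{sect:square}
Jaikin-Zapirain and Linton \cite[Section 5]{JL25} showed that the modules $M\otimes\D$ are torsion-free, and used the flatness of $\D\otimes I_G$ in their study of one-relator groups. We need a result of the same kind.

\begin{teo}\label{square}
If $V$ and $V'$ are left $\D$-modules, then $V\otimes V'$ is a projective $K[G]$-module.
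\end{teo}
\begin{proof}
For a $K[G]$-module $M$, consider the $\D$-bimodule
\[
B(M)=\D\otimes_{K[G]}(M\otimes\D),
\]
in which $ag\otimes m\otimes b=a\otimes gm\otimes gb$. Regard $M\otimes K((G))$ as a $K[G]$-submodule of $M((G))$. By Lemma \ref{series} there is a map, natural in $M$,
\[
\Theta:B(M)\to M((G)),\qquad a\otimes m\otimes b\mapsto a\cdot\bigl(m\otimes (b\cdot1)\bigr).
\]

We will prove that $\Theta$ is injective. Let us see why this suffices. We have $B(M)=T\otimes_{K[G]}M$, where $T=\D\otimes\D$ with $(a\otimes b)g=ag\otimes g^{-1}b$. The functor $M\mapsto M((G))$ preserves injections, and $(\prod M_i)((G))$ embeds in $\prod M_i((G))$. Hence the countable module $T$ satisfies the hypotheses of Proposition \ref{RG} and is projective. By (P2), the corresponding left module is $\D\otimes\D$ with the diagonal action, and $V\otimes V'$ is a direct sum of copies of it.

Let $\zeta=\sum_i a_i\otimes m_i\otimes b_i\in\ker\Theta$, and let $\alpha_i,\beta_i$ be expressions for $a_i,b_i$. We show that $\zeta=0$ by induction on the weight of the list $(|\alpha_i|\oplus|\beta_i|)_i$. Moving group elements across the tensor sign, we may assume that $1\in\sigma(\alpha_i)$ for all $i$. Let $L$ be generated by all the $S(\alpha_i)$ and $S(\beta_i)$. Then $a_i\in\D_L$, and $\sigma(\beta_i)\subseteq Lr_i$ for some $r_i$.

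The image of the $i$th term is supported on $Lr_i$. If several cosets occur, then $\zeta$ is a sum of elements of $\ker\Theta$ of smaller weight, and we are done. So assume that $r_i=r$ for all $i$. If $L=1$, then $\zeta=1\otimes m\otimes r$ for some $m$, and $\Theta(\zeta)=0$ gives $m=0$.

Let $L\ne1$. The rule $l\prec l'\iff lr<l'r$ defines a Conradian order on $L$. Choose a non-zero non-decreasing homomorphism $\phi:L\to\R$, and use the notation of Subsection \ref{sect:complexity}. A series supported on $Lr$ is the same thing as a family of series supported on the cosets $\phi^{-1}(\lambda)r$, indexed by a well-ordered set of real numbers $\lambda$. Thus $\widehat\cS$ acts on such series by convolution. By (P1), this action extends that of $\D_L$. Applying this to $K((G))$ and to $M((G))$, we see that the restriction of $\Theta(\zeta)$ to $\phi^{-1}(\lambda)r$ is $\Theta(\zeta_\lambda)$, where $\zeta_\lambda$ is the finite sum
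\[
\zeta_\lambda=\sum_i\sum_{\mu+\nu=\lambda}(a_i)_\mu\otimes m_i\otimes (b_i)_\nu .
\]
Since $\phi$ is non-zero on some $S(\alpha_i)$ or $S(\beta_i)$, Lemma \ref{complexity} shows that $\zeta_\lambda$ has smaller weight than $\zeta$. Hence $\zeta_\lambda=0$ for all $\lambda$.

It remains to deduce that $\zeta=0$. Multiplying on the right by $r^{-1}$, we may assume for this purpose that $r=1$. Let $B_\lambda\subseteq B(M)$ be the span of the elements $a\otimes m\otimes b$ with $a\in\cS_\mu$, $b\in\cS_\nu$ and $\mu+\nu=\lambda$. The formal sums of elements of the $B_\lambda$ with well-ordered support form an $\widehat\cS$-bimodule $\widehat B$. Let $[m]\in\widehat B$ be $1\otimes m\otimes1$, placed in degree $0$. As $g[m]=[gm]g$ for $g\in L$, there is a homomorphism of $\D_L$-bimodules
\[
e:\D_L\otimes_{K[L]}(M\otimes\D_L)\to\widehat B,\qquad a\otimes m\otimes b\mapsto a[m]b .
\]
It sends $\zeta'=\sum a_i\otimes m_i\otimes b_i$ to the formal sum of the $\zeta_\lambda$, which is zero. By the Ore conditions there are non-zero $s,s'\in\cS$ with $sa_i,\,b_is'\in\cS$ for all $i$. Then $e(s\zeta's')$ is a finite formal sum whose terms add up to $s\zeta s'$ in $B(M)$. All these terms vanish. Hence $s\zeta s'=0$, and so $\zeta=0$.
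\end{proof}

\subsection{The hierarchy associated with a cocycle}\label{sect:hierarchy}
The next result is what allows us to avoid any hypothesis on the dimension of $G$. Its proof combines induction on complexity with a tower argument in the style of Howie \cite{Ho81}, and with the construction of a tree from non-crossing cuts, as in the Stallings--Dunwoody theory \cite{DD89}.

\begin{teo}\label{cocycle}
Let $V$ be a left $\D$-module and $b:G\to V$ a $1$-cocycle. Let $\cF$ be the family of subgroups on which $b$ is a coboundary. Then $G\in\cT(\cF)$.
\end{teo}
\begin{proof}
By Lemma \ref{hier}(2), we may replace $G$ by a finitely generated subgroup $W$. Then $b(W)$ lies in a finite-dimensional $\D$-subspace. Taking coordinates and using Lemma \ref{hier}(3), we may assume that $V=\D$.

We pass to a more flexible setting. Let $W$ be any subgroup of $G$, acting freely on a connected oriented graph $\Gamma$. Let $\theta$ be a $W$-equivariant $\D$-valued function on the edges. Assume that $\theta$ is \emph{exact}, that is, $\theta$ is the coboundary of a function $F$ on the vertices. Then
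\[
b(w)=F(wx)-wF(x)
\]
does not depend on the vertex $x$, and is a cocycle. Let $\cF(\theta)$ be the family of subgroups of $W$ on which $b$ is a coboundary. It does not depend on $F$, and it is closed under conjugation by $W$. Restricting $\theta$ to a connected subgraph invariant under a subgroup corresponds to restricting $b$ to that subgroup.

We will prove that $W\in\cT(\cF(\theta))$ whenever $\theta$ is non-zero on only finitely many orbits of edges. Applied to a Cayley graph with $F=b$, this gives the theorem.

Let $E$ be a set of representatives of these orbits. For $e\in E$ let $\alpha_e$ be an expression for $\theta(e)$, and put $\sigma_e=\sigma(\alpha_e)$. The \emph{main induction} is on the weight of $(|\alpha_e|)_{e\in E}$, for all $W$ and $\Gamma$ at once. If $E$ is empty, then $W\in\cF(\theta)$.

Let $L$ be generated by the subgroups $\sigma_e^{-1}\sigma_e$. Each $\sigma_e$ lies in a coset $r_eL$, and $\theta$ takes values in $\bigoplus_{gL}g\D_L$. Grouping the summands by double cosets $WgL$, we write $\theta$ as a finite sum of exact equivariant functions. If the $r_e$ lie in more than one double coset, then each of these has smaller weight, and Lemma \ref{hier}(3) finishes the proof. Otherwise we can change the representatives so that all $\sigma_e$ lie in one coset $rL$. Multiplying $\theta$ on the right by $r^{-1}$ and conjugating $L$, we arrange that
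\begin{equation}\label{normal}
\sigma_e\subseteq L=\langle\sigma_{e'}^{-1}\sigma_{e'}: e'\in E\rangle\qquad\text{for all }e\in E.
\end{equation}

Choose a basis $v_1,\dots,v_m\in\D_L$ of the left $\D_{W\cap L}$-span of $\theta(E)$. The coordinates of the elements of $\theta(E)$ lie in $\D_{W_0}$ for some finitely generated $W_0\le W\cap L$. Thus $\theta(E)\subseteq V_0=\sum_j\D_{W_0}v_j$. By (P3), applied to $L$ and to $W_0$, the sum $\sum_{wW_0\in W/W_0}wV_0$ is direct.

For $W_0\le U\le W$, let $\theta_U$ agree with $\theta$ on $UE$ and vanish elsewhere. It is the composition of $\theta$ with the projection onto $\sum_{u\in U}uV_0$. Hence it is exact and $U$-equivariant.

Choose a finite connected subgraph $\Gamma_0\supseteq E$, so large that the finite set
\[
\Sigma=\{w\in W: w\Gamma_0\cap\Gamma_0\neq\emptyset\}
\]
contains generators of $W_0$. By a \emph{second induction}, on $|\Sigma\cap U|$, we show that
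\begin{equation}\label{inner}
U\in\cT(\cF(\theta_U))\qquad\text{for all }W_0\le U\le W .
\end{equation}
The case $U=W$ is what we want. Fix $U$ and put $U_1=\langle\Sigma\cap U\rangle\ge W_0$.

\begin{claim}\label{tower}
$U_1\in\cT(\cF(\theta_{U_1}))$.
\end{claim}
\begin{proof}\renewcommand\qedsymbol{$\diamond$}
We may assume that $U_1\ne1$. The group $L_1=\langle U_1,L\rangle$ is finitely generated, so there is an epimorphism $\phi:L_1\to\Z$. Put $N=U_1\cap\ker\phi$. The function $\theta_{U_1}$ takes values in $\D_{L_1}$. Its components $\eta_k$ $(k\in\Z)$ are exact and $N$-equivariant. We first show that $N\in\cT(\cF(\eta_k))$ for every $k$.

Suppose that $\phi(L)=0$. Then $\phi(U_1)=\Z$, so $|\Sigma\cap N|<|\Sigma\cap U|$. Also $W_0\le N$ and $\eta_0=\theta_N$. The second induction gives the assertion for $k=0$. The other $\eta_k$ are translates of $\eta_0$ by elements of $U_1$, which normalize $N$.

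Suppose that $\phi(L)\ne0$. Take a finite connected subgraph $\Gamma_1$ of $\Gamma$. Let $\Gamma'$ be the component of $N\Gamma_1$ containing it, and let $N'$ be the stabilizer of $\Gamma'$ in $N$. Then $N'\backslash\Gamma'$ is a finite subgraph of $N\backslash\Gamma$. For $u\in U_1$ and $e\in E$ we have
\[
\eta_k(ue)=u\,\theta(e)_{k-\phi(u)} .
\]
So distinct $N$-orbits in $U_1e$ carry components of $\theta(e)$ of distinct degrees. By \eqref{normal}, $\phi$ is non-constant on some $\sigma_e$. Lemma \ref{complexity} now shows that $(N',\Gamma',\eta_k)$ has smaller weight than $(W,\Gamma,\theta)$. The main induction gives $N'\in\cT(\cF(\eta_k))$. Every finitely generated subgroup of $N$ lies in some $N'$, and so $N\in\cT(\cF(\eta_k))$.

Now let $b:U_1\to\D_{L_1}$ be a cocycle of $\theta_{U_1}$. On $N$, its components $b_k$ are cocycles of the $\eta_k$. Let $N_1\le N$ be finitely generated. Then $b(N_1)$ spans a finite-dimensional left $\D_{N_1}$-space. Finitely many components define an injective $\D_{N_1}$-linear map on this space, and this map has a linear left inverse. Hence $b$ is a coboundary on any subgroup of $N_1$ on which these finitely many $b_k$ are coboundaries. By parts (1) and (3) of Lemma \ref{hier}, $N_1\in\cT(\cF(\theta_{U_1}))$. By part (2), the same holds for $N$ and then for $U_1$.
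\end{proof}

To pass from $U_1$ to $U$ we construct a tree. The subgraph $Z_1=U_1\Gamma_0$ is connected, and its translates $uZ_1$ $(uU_1\in U/U_1)$ are pairwise disjoint. Let $\mathcal Z$ be the set of these translates. For $Z\in\mathcal Z$, the function which agrees with $\theta_U$ on $Z$ and vanishes elsewhere is a translate of $\theta_{U_1}$. So it is the coboundary of a function $f_Z$. Observe that $f_Z$ is constant on every other member of $\mathcal Z$.

Call two vertices of $\Gamma$ equivalent if each $f_Z$ takes the same value on both. Form the bipartite graph whose vertices are the members of $\mathcal Z$ and the equivalence classes, joining $Z$ to the classes that meet it. This graph is connected, because an edge of $\Gamma$ either lies in some $Z$ or has equivalent endpoints.

It has no circuits. Indeed, suppose that two neighbours $C$ and $C'$ of $Z$ are joined by a path avoiding $Z$. Then $f_Z$ is constant along the path, so it agrees on $C$ and $C'$. All the other $f_{Z'}$ agree on them as well, since both classes meet $Z$. Hence $C=C'$.

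The group $U$ acts on this tree. The stabilizer of $Z_1$ is $U_1$, and $\theta_U=\theta_{U_1}$ on $Z_1$. By Claim \ref{tower}, $U_1$ and its conjugates in $U$ lie in $\cT(\cF(\theta_U))$. If $\theta_U$ is the coboundary of $F$, then $F$ is constant on each class. On the stabilizer of the class of $x$ the cocycle is therefore $u\mapsto F(x)-uF(x)$, a coboundary. This proves \eqref{inner} and the theorem.
\end{proof}

\subsection{The closure of a $G$-set}\label{sect:closure}
An {\bf augmented module} is a $K[G]$-module $E$ with a $G$-invariant surjective linear map $\eps:E\to K$. We put $E^0=\ker\eps$. The {\bf hull} $\widehat E$ is the pushout of the inclusion $E^0\to E$ and the canonical map $E^0\to\D\otimes_{K[G]}E^0$. It is an augmented module with kernel $\D\otimes_{K[G]}E^0$, and it is functorial in $E$.

We call the elements of $\eps^{-1}(1)$ {\bf points}. An element $g\ne1$ fixes at most one point of $\widehat E$, because $g-1$ is invertible in $\D$.

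Fix a non-empty $G$-set $X$. Let $P$ be the hull of $K[X]$, let $V=P^0=\D\otimes_{K[G]}\Delta_X$, and let $\bar x\in P$ be the image of $x\in X$. Let $Q$ be the hull of $P^{\otimes3}$. The map $x\mapsto\bar x^{\otimes3}$ induces a homomorphism of augmented modules
\[
\delta:P\to Q .
\]
The next argument is modelled on the standard facts about group-like elements of coalgebras.

\begin{pro}\label{points}
The map $P^{\otimes3}\to Q$ is injective. There is a $G$-invariant set $Y$ of points of $P$ such that
\begin{enumerate}
\item $Y$ is linearly independent over $K$;
\item $Y$ contains every $\bar x$, and every point with non-trivial stabilizer;
\item $\delta^{-1}(P^{\otimes3})\subseteq K[Y]$.
\end{enumerate}
\end{pro}
\begin{proof}
Call a linear functional $f$ on an augmented module $E$ \emph{admissible} if $\sum_\gamma f(\gamma^{-1}v)\gamma\in K((G))$ for all $v\in E^0$. This means that $f|_{E^0}$ is the coefficient at $1$ of a $K[G]$-homomorphism $E^0\to K((G))$. By (P1) and (P4), every admissible functional on $E$ comes from a unique admissible functional on $\widehat E$.

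Let $A$ be the space of admissible functionals on $P$. It is thus identified with the space of functions $f:X\to K$ such that
\[
\{\gamma\in G: f(\gamma^{-1}x)\ne f(\gamma^{-1}x')\}
\]
is well-ordered for all $x,x'\in X$. Hence $A$ is an algebra under pointwise multiplication, with unit $\eps$, and it is closed under composition with arbitrary maps $K\to K$.

For $0\ne v\in V$ there is a $\D$-linear map $V\to K((G))$ sending $v$ to $1$. So $A$ separates the elements of $P$, and the functionals $f_1\otimes f_2\otimes f_3$ with $f_i\in A$ separate those of $P^{\otimes3}$. These functionals are admissible, because $(P^{\otimes3})^0$ is spanned by pure tensors with a factor in $V$. They therefore come from $Q$, which proves the injectivity.

The composition of $f_1\otimes f_2\otimes f_3$ with $\delta$ is admissible and agrees with $f_1f_2f_3$ on $X$. Thus, if $p\in P$ and $q=\delta(p)\in P^{\otimes3}$, then
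\begin{equation}\label{product}
(f_1f_2f_3)(p)=(f_1\otimes f_2\otimes f_3)(q)\qquad(f_i\in A).
\end{equation}

Fix such a $p$. The subspace $P_p=\{(\id\otimes f\otimes\eps)(q):f\in A\}$ of $P$ is finite-dimensional. By \eqref{product}, it contains $p$, and its annihilator in $A$ is the ideal
\[
J=\{f\in A:(ff')(p)=0\text{ for all }f'\in A\}.
\]
So $P_p$ is the dual space of $A/J$.

Each $f\in A$ is a multiple of $f^2$, and so $A/J$ is a finite product of fields. If $h\in K[t]$ is irreducible of degree greater than $1$, then $h(f)$ vanishes nowhere and is invertible in $A$. Hence all these fields equal $K$. It follows that $p=\sum c_iy_i$, where $0\ne c_i\in K$ and the $y_i$ are distinct points at which evaluation is a character of $A$. Such points are linearly independent, by the independence of characters. By \eqref{product}, $q=\sum c_iy_i^{\otimes3}$. Put $Y(p)=\{y_i\}$.

The contractions of $q$ with arbitrary linear functionals in the first factor form the span of the $y_i\otimes y_i$. The only tensors of rank one in this span are the multiples of the $y_i\otimes y_i$. Thus $Y(p)$ is the set of points $y$ such that $y\otimes y$ is a contraction of $\delta(p)$. In particular, $Y(gp)=gY(p)$.

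Let $Y$ be the union of the sets $Y(p)$. It is $G$-invariant and satisfies (1) and (3). It contains each point $y$ with $\delta(y)=y^{\otimes3}$. This equation holds for $y=\bar x$. It also holds if $y$ is fixed by some $g\ne1$, since both sides are then $g$-fixed points of $Q$.
\end{proof}

The stabilizer $G_y$ of $y\in Y$ acts freely on $Y\setminus\{y\}$. Hence $\Delta_Y\cong K[Y\setminus\{y\}]$ is a free $K[G_y]$-module. Decomposing $K[Y]$ into induced modules, we obtain that
\begin{equation}\label{free}
\Delta_Y\otimes K[Y]\ \text{ is a free $K[G]$-module.}
\end{equation}

\subsection{The projective dimension of $\Delta_Y$}\label{sect:pd}
We keep the notation of the previous subsection. Let $\mathcal E=\{P,\ P^{\otimes3},\ Q\}$. For $E\in\mathcal E$, the module $E^0$ has a finite filtration whose factors have the form $V'\otimes M$, with $V'$ a $\D$-module. For $P^{\otimes3}$ the factors are $V\otimes P\otimes P$, $V\otimes P$ and $V$. Therefore, over any subgroup of $G$,
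\begin{equation}\label{filtration}
\text{if $N\otimes\D$ is projective, then so is $N\otimes E^0$ for all $E\in\mathcal E$.}
\end{equation}

\begin{lem}\label{drop}
Let $U\le G$ and $n\ge1$. Let $N$ be a $K[U]$-module such that $\pd_UN\le n$ and $N\otimes K[Y]$ is projective. Assume that for each $E\in\mathcal E$ the augmentation induces an isomorphism
\[
\Ext^n_{K[U]}(N,-)\to\Ext^n_{K[U]}(N\otimes E,-).
\]
Then $\pd_UN\le n-1$.
\end{lem}
\begin{proof}
Fix a module $M$ and put $\Psi(E)=\Ext^n_{K[U]}(N\otimes E,M)$ for any $K[U]$-module $E$. This contravariant functor is half exact. It turns injections into surjections, because $\pd_U(N\otimes E)\le n$ for all $E$.

By hypothesis $\Psi(Q)\to\Psi(P^{\otimes3})$ is bijective. Hence $\Psi(Q/P^{\otimes3})\to\Psi(Q)$ is zero. Put $C=\delta^{-1}(P^{\otimes3})$. Since $\delta$ embeds $P/C$ in $Q/P^{\otimes3}$, the left vertical map in the commutative square
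\[
\begin{array}{ccc}
\Psi(Q/P^{\otimes3})&\xrightarrow{\ 0\ }&\Psi(Q)\\
\downarrow&&\downarrow\\
\Psi(P/C)&\longrightarrow&\Psi(P)
\end{array}
\]
is onto. So the bottom map is zero, and $\Psi(P)\to\Psi(C)$ is injective. By Proposition \ref{points}(3), this last map factors through $\Psi(K[Y])=0$. Thus $\Ext^n_{K[U]}(N,M)\cong\Psi(P)=0$.
\end{proof}

\begin{pro}\label{improve}
Let $U\le G$ and assume that $\pd_U\Delta_Y<\infty$. Then $\D\otimes\Delta_Y$ is a projective $K[U]$-module and $\pd_U\Delta_Y\le1$.
\end{pro}
\begin{proof}
Put $N=\D\otimes\Delta_Y$ and let $E\in\mathcal E$. By Theorem \ref{square} and \eqref{filtration}, $\D\otimes E^0$ is projective, and hence so is $N\otimes E^0$. We claim that the sequence
\begin{equation}\label{splits}
0\to N\otimes E^0\to N\otimes E\to N\to0
\end{equation}
splits.

There is a $G$-map $s$ from $Y$ to the points of $E$, given by $y\mapsto y$ or by $y\mapsto y^{\otimes3}$. The map $y\mapsto y\otimes s(y)$ splits $K[Y]\otimes E\to K[Y]$. So $\D\otimes K[Y]\otimes E$ retracts onto $\D\otimes K[Y]\otimes E^0$. The latter retracts onto its submodule $N\otimes E^0$, because the quotient $\D\otimes E^0$ is projective. Restricting the composite retraction to $N\otimes E$ proves the claim.

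By \eqref{free} and the splitting of \eqref{splits}, Lemma \ref{drop} applies to $N$ for every $n\ge1$ with $\pd_UN\le n$. As $\pd_UN$ is finite, $N$ is projective.

Now \eqref{filtration} shows that $\Delta_Y\otimes E^0$ is projective for all $E\in\mathcal E$. Hence Lemma \ref{drop} applies to $\Delta_Y$ for every $n\ge2$ with $\pd_U\Delta_Y\le n$. This gives $\pd_U\Delta_Y\le1$.
\end{proof}

\begin{teo}\label{technical}
We have $\pd_G\Delta_Y\le1$, and $\Tor_1^{K[U]}(\D,\Delta_Y)=0$ for every $U\le G$. Moreover, $G\in\cT(\cF)$, where $\cF$ is the family of subgroups fixing an element of $Y$.
\end{teo}
\begin{proof}
By Proposition \ref{points}(2), $\cF$ is the family of subgroups fixing a point of $P$. These are the subgroups on which the cocycle $g\mapsto g\bar x-\bar x\in V$ is a coboundary. So $G\in\cT(\cF)$ by Theorem \ref{cocycle}.

We show that $\pd_U\Delta_Y\le1$ for all $U\in\cT(\cF)$. If $U\in\cF$, then $\Delta_Y$ is free over $K[U]$. Suppose that $U$ acts on a tree and that the bound holds for the vertex stabilizers. Then it holds for the edge stabilizers too. Tensoring the augmented chain complex of the tree with $\Delta_Y$ gives $\pd_U\Delta_Y\le2$, and Proposition \ref{improve} lowers this to $1$.

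Thus $\pd_G\Delta_Y\le1$, and $\D\otimes\Delta_Y$ is projective by Proposition \ref{improve}. By (P2), $\Tor_1^{K[U]}(\D,\Delta_Y)\cong\HH_1(U;\D\otimes\Delta_Y)=0$.
\end{proof}

Finite generation will follow by an argument with projective modules and $\D$-dimension, similar to the one used for homological coherence in \cite{JL25}.

\begin{pro}\label{consequences}
Let $U\le G$.
\begin{enumerate}
\item Let $Z\subseteq Y$ be $U$-invariant and let $M$ be a right $K[U]$-module. The map $\Tor_n^{K[U]}(M,K[Z])\to\Tor_n^{K[U]}(M,K)$ is injective for $n\ge2$. It is also injective for $n=1$ if $M$ is $\D$ or a direct product of copies of $K[U]$.
\item If $U$ is finitely generated, or of type $\FP_n(K)$, then so is the stabilizer $U_y$ of each $y\in Y$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $R=K[U]$ and take an exact sequence
\[
0\to N\to F\to\Delta_Y\to0
\]
with $F$ free. By Theorem \ref{technical}, $N$ is projective and $\D\otimes_RN\to\D\otimes_RF$ is injective.

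(1) Since $K[Z]$ is a direct summand of $K[Y]$, it is enough to check that $\Tor_n^R(M,\Delta_Y)=0$. Only the case $n=1$, $M=\prod R$ remains. As $N$ is projective, $(\prod R)\otimes_RN$ embeds in $\prod N$, and hence in $\prod F$. So it embeds in $(\prod R)\otimes_RF$.

(2) Let $s_1,\dots,s_d$ generate $U$, and let the elements $y_i$ represent the orbits in $Y$ other than $Uy$. Take $F=R^d\oplus F'$, where the basis of $R^d$ maps to the elements $s_jy-y$ and the basis of $F'$ maps to the elements $y_i-y$. Let $\psi:F\to R$ send these basis elements to $s_j-1$ and to $-1$, respectively.

The component in $K[Uy]$ of the image of $v\in F$ is $\psi(v)y$. So, putting $N_0=N\cap R^d$, we have
\[
\psi(N)=\psi(N_0)={}^UI_{U_y}.
\]
The image of $N_0$ in $\D\otimes_RN$ spans a space of dimension at most $d$. Write $N$ as a direct summand of a free module $\Phi$, with projection $\pi:\Phi\to N$. A finite-dimensional subspace of $\D\otimes_R\Phi$ involves only finitely many coordinates. Hence $N_0$ lies in a finitely generated submodule $\Phi_0$ of $\Phi$. Then $N_0\le\pi(\Phi_0)\le N$, and ${}^UI_{U_y}=\psi(\pi(\Phi_0))$ is finitely generated. Therefore $U_y$ is finitely generated.

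By the Bieri--Eckmann criterion \cite[Chapter I]{Bie81}, a finitely generated group $L$ is of type $\FP_n(K)$ if and only if $\HH_k(L;\prod K[L])=0$ for $1\le k\le n-1$ and all direct products. By (1), $\HH_k(U_y;\prod R)$ embeds in $\HH_k(U;\prod R)$ for $k\ge 1$. Since $\prod K[U_y]$ is a direct summand of $\prod R$ over $K[U_y]$, the criterion passes from $U$ to $U_y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
From now on $K=\Q$. Let $G_0$ be a locally indicable normal subgroup of finite index in $G$, and let $\D\subseteq\U(G_0)$ be the Hughes-free division ring of $\Q[G_0]$. As a left or a right $\Q[G]$-module, $\U(G)$ is induced from $\U(G_0)$, which is a vector space over $\D$. Hence, for every $\Q[G]$-module $M$, there are natural isomorphisms
\begin{equation}\label{virtual}
\Tor_n^{\Q[G]}(\U(G),M)\cong\U(G_0)\otimes_\D\Tor_n^{\Q[G_0]}(\D,M).
\end{equation}
The $\D$-dimension of $\Tor_n^{\Q[G_0]}(\D,M)$ is $[G:G_0]$ times the $\U(G)$-dimension of the left side (see \cite[Chapters 6 and 8]{Lu02}).

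Since induction and coinduction from $G_0$ agree, $\tor_{\Q[G]}(M)$ is the largest $\Q[G]$-submodule contained in the kernel of $M\to\D\otimes_{\Q[G_0]}M$. This kernel is $G$-invariant, because conjugation by $G$ extends to $\D$. So it equals $\tor_{\Q[G]}(M)$.

Apply the previous two subsections to the group $G_0$ and the $G_0$-set $X=G/H$. The kernel of $\Q[X]\to P$ is $\tor_{\Q[G]}(\Delta_X)$. Thus the relation $\bar x=\bar x'$ on $X$ is $G$-invariant, and the image of $X$ in $Y$ is identified with $G/\widetilde H$ for a subgroup $\widetilde H\ge H$. As $Y$ is linearly independent,
\[
\tor_{\Q[G]}(\Delta_X)=\ker\bigl(\Q[G/H]\to\Q[G/\widetilde H]\bigr)={}^GI_{\widetilde H}/{}^GI_H .
\]
So $\widetilde H$ is the $L^2$-closure of $H$.

(1) By Shapiro's lemma, the maps in question are induced by $\Q[G/\widetilde H]\to\Q$. Apply Proposition \ref{consequences}(1) with $U=G_0$ and $Z=G/\widetilde H$. For coefficients in $\U(G)$, use \eqref{virtual}. For arbitrary coefficients $M$, use that $\Tor_n^{\Q[G]}(M,-)$ is a natural direct summand of $\Tor_n^{\Q[G_0]}(M,-)$, by transfer.

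(2) Put $U_0=U\cap G_0$. The group $U_0\cap\widetilde H$ is the stabilizer in $U_0$ of an element of $Y$, and it has finite index in $U\cap\widetilde H$. The finiteness conditions pass to subgroups and overgroups of finite index. So Proposition \ref{consequences}(2) applies.

(3) By Proposition \ref{consequences}(1), $\Tor_n^{\Q[U_0]}(\D,\Q[G/\widetilde H])$ embeds in $\Tor_n^{\Q[U_0]}(\D,\Q)$. As a $\Q[U]$-module,
\[
\Q[G/\widetilde H]\cong\bigoplus_{x\in U\backslash G/\widetilde H}\Q[U/(U\cap x\widetilde Hx^{-1})].
\]
Taking dimensions over $\D$ and dividing by $[U:U_0]$ gives the inequality. \qed

\subsection{Proof of Corollaries \ref{compressed} and \ref{strict}}
Keep the notation above, with $G$ finitely generated. For $L\le G$ put $E(L)=\D\otimes_{\Q[G_0]}{}^GI_L$, and let $\overline E(L)$ be its image in the finite-dimensional space $E(G)$. By \eqref{virtual},
\[
\dim_\D E(L)=[G:G_0]\rk(L),
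\]
and $L$ is $L^2$-independent if and only if $E(L)\to\overline E(L)$ is bijective.

By the definition of the closure, ${}^GI_{\widetilde H}$ is the preimage of $\overline E(H)$ in $I_G$. Hence $\overline E(\widetilde H)=\overline E(H)$, and $\overline E(L)\subseteq\overline E(H)$ implies $L\le\widetilde H$. By Theorem \ref{main}, $\widetilde H$ is finitely generated and $L^2$-independent. So, for every $L\ge H$,
\begin{equation}\label{ranks}
\dim E(L)\ge\dim\overline E(L)\ge\dim\overline E(H)=\dim E(\widetilde H),
\end{equation}
and equality throughout forces $L\le\widetilde H$. This proves the first part of Corollary \ref{strict}.

Taking $L=H$ in \eqref{ranks}, we see that $H$ is $L^2$-independent if and only if $\rk(H)=\rk(\widetilde H)$. This holds if and only if $\rk(H)\le\rk(L)$ for all finitely generated $L\ge H$. For infinite $H$ this says that $H$ is $L^2$-compressed. A finite subgroup is both $L^2$-compressed and $L^2$-independent. This proves Corollary \ref{compressed}.

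In Corollary \ref{strict}, the equivalence of (1) and (3) follows from the first part, and (2) clearly implies (1). Assume (3), and let $L\not\le H$ be finitely generated. The module $\Delta_{L/(L\cap H)}$ embeds in $\Delta_{G/H}$, which embeds in a $\D$-module over $\Q[G_0]$. Hence $L\cap H$ is $L^2$-closed in $L$. The implication (3)$\Rightarrow$(1), applied inside $L$, gives $\rk(L\cap H)<\rk(L)$. \qed

\subsection{Proof of Theorem \ref{structure}}
Take $G_0=G$, and let $Z=G/\widetilde H\subseteq Y$. The composition
\[
V=\D\otimes_{\Q[G]}\Delta_X\to\D\otimes_{\Q[G]}\Delta_Z\to\D\otimes_{\Q[G]}\Delta_Y\to V
\]
is the identity, and the first map is onto. So the second map is injective. Since $\Tor_1^{\Q[G]}(\D,\Delta_Y)=0$ and $\Delta_Y/\Delta_Z\cong\Q[Y\setminus Z]$, we obtain that $b_1^{(2)}(G_y)=0$ for all $y\in Y\setminus Z$.

Conversely, let $L\ne1$ be a subgroup with $b_1^{(2)}(L)=0$. Then
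\[
\HH^1(L;V)\cong\Hom_\D(\HH_1(L;\D),V)=0 .
\]
So $L$ fixes a point of $P$, which is unique and lies in $Y$. It follows that the members of $\mathcal P$ other than $\widetilde H$ correspond to the orbits in $Y\setminus Z$ which are not free.

Part (1) is now contained in Theorem \ref{technical}. The kernel in part (2) is a submodule of $\Delta_Y$ with free quotient. It is therefore a direct summand, and its projective dimension is at most $1$. \qed

\section{Final comments}
In a free group every compressed subgroup is inert. In our generality, inertia can be expected only for $L^2$-closed subgroups. Indeed, let $F$ be free of rank $2$ and $G=F\times\Z\times\Z$. The subgroups $F\times\Z\times1$ and $F\times1\times\Z$ have vanishing first $L^2$-Betti number, so they are $L^2$-compressed. Their intersection $F$ has $b_1^{(2)}(F)=1$.

The characteristic plays no role in Subsections \ref{sect:square}--\ref{sect:pd}. Thus, for a locally indicable group $G$, our results have analogues over $\mathbb F_p$ whenever $\mathbb F_p[G]$ has a Hughes-free division ring, which then replaces $\U(G)$.

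We have not been able to treat arbitrary groups. Local indicability enters through the action of $\D$ on series and through the inductions which prove Theorems \ref{square} and \ref{cocycle}, and we know no substitute for these in general. So we leave open the general case of \cite[Problem 2]{JKS26}, together with the following question.

\begin{Problem}
Is every $L^2$-closed subgroup of a finitely generated group $L^2$-independent?
\end{Problem}

\end{document}
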